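\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathscr L}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\emp}{\operatorname{emp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\begin{center}
{\LARGE\bf The central limit laws of noncommutative martingales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A classical martingale array which satisfies the Lindeberg condition, and whose conditional variances add up to one, is asymptotically normal. For self-adjoint martingales in tracial von Neumann algebras many limits are possible, and they have been identified one at a time under additional commutation hypotheses. We determine all of them when the conditional variances are asymptotically central, for instance scalar. A law is a limit if and only if it is reached at time one by Dyson's equation, with the product of the spectral measure with itself replaced by an arbitrary symmetric coupling. Every such law is a limit for real matrix martingales with non-random spectrum. As applications, we obtain a noncommutative form of L\'evy's characterization of Brownian motion and the sharp bound $1/2$ for the atoms of a limit law. The bound fails if centrality is dropped.
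\end{abstract}

\section{Introduction and notations.}

The martingale central limit theorem (cf. Brown (1971)) says that small increments and a total conditional variance close to one force a normal limit. L\'evy's characterization of Brownian motion is its continuous-time form. Much of martingale theory has been carried over to von Neumann algebras, including the square function inequalities (Pisier and Xu (1997)), the upper half of the law of the iterated logarithm (Zeng (2015)) and stochastic calculus (Jekel, Kemp and Nikitopoulos (2023)). These two theorems, however, are false there. Free summands have a semicircular limit (Voiculescu (1985)), anticommuting symmetries have a Bernoulli limit, and random commutation relations lead to the $q$-Gaussian laws (Speicher (1992)). The $q$-Brownian motions of Bo\.zejko, K\"ummerer and Speicher (1997) all satisfy L\'evy's martingale conditions. So the central limit problem for noncommutative martingales is to find which laws can occur.

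The closest earlier result is that of Kargin (2007). He used Lindeberg's method to obtain the semicircle law for martingale differences with scalar conditional variances, under further factorization rules for mixed moments. Bo\.zejko and Speicher (1996) and K\"ostler (2010) proved central limit theorems for exchangeable and spreadable sequences, in which the limit is expressed through the mixed moments of the given sequence. K\"ostler asked for the identification of the laws which emerge, and K\"ostler and Nica (2021) noted that this has to be done case by case. To our knowledge, no description of the class of all martingale limits was known, even for scalar conditional variances.

This paper gives such a description when the conditional variances are asymptotically central. No commutation or independence hypothesis is made on the increments. This setting contains Brown's theorem and the tensor, free and $q$-deformed central limit theorems. We show by an example that the class is strictly larger for non-central variances. We do not describe that larger class, nor the subclass which comes from spreadable sequences.

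The main results are stated in Section 2 and proved in Section 5. Section 3 derives sharp restrictions on the limit laws, and Section 4 treats L\'evy's characterization. The non-central example is constructed in the Appendix. We first fix the notation.

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\|X\|_p=(\tau|X|^p)^{1/p}$ for the norm of $L_p(\M)$ and $\|X\|$ for the operator norm. The law of a self-adjoint $X$ is defined by $\int f\,d\Law(X)=\tau f(X)$. For an $N\times N$ random matrix, $\tau=N^{-1}\mathsf E\operatorname{Tr}$, and $\Law(X)$ is the mean spectral distribution. Duhamel's formula and truncation give, for self-adjoint $X,Y\in L_2(\M)$,
\begin{equation}\label{duh}
|\tau e^{i\xi X}-\tau e^{i\xi Y}|\le|\xi|\,\|X-Y\|_2,\qquad \xi\in\R .
\end{equation}
Weak convergence of laws is metrized by
$\varrho(\mu,\mu')=\sup\{|\int f\,d(\mu-\mu')|:|f|\le1,\ \operatorname{Lip}f\le1\}$.
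The empirical distribution of a list $\lambda\in\R^N$ is denoted by $\emp(\lambda)$. We fix a smooth $\chi$ with $I\{|x|\le1\}\le\chi(x)\le I\{|x|\le2\}$, and put $\chi_R(x)=\chi(x/R)$.

For smooth functions $f(x)$ and $u(t,x)$, set
\begin{align*}
Df(x,y)&=\frac{f'(x)-f'(y)}{2(x-y)}=\frac12\int_0^1f''(sx+(1-s)y)\,ds,\\
Au(t,x,y)&=\frac{\partial_tu(t,x)+\partial_tu(t,y)}2+D[u(t,\cdot)](x,y).
\end{align*}

\begin{definition}
A self-coupling of a law $\mu$ is a law on $\R^2$ which is invariant under $(x,y)\mapsto(y,x)$ and has marginal $\mu$. A family of laws $(\mu_t)_{0\le t\le1}$ is called a Dyson flow if there are self-couplings $\nu_t$ of $\mu_t$, measurable in $t$, such that
\begin{equation}\label{flow}
\int f\,d\mu_t=f(0)+\int_0^t\!\!\int Df\,d\nu_s\,ds,\qquad f\in C_c^\infty(\R),\quad 0\le t\le 1.
\end{equation}
\end{definition}

For the diagonal coupling $y=x$, (\ref{flow}) is the heat equation. For $\nu_t=\mu_t\otimes\mu_t$ it is the mean-field equation of the eigenvalue process of Dyson (1962), solved by the semicircle laws (cf. Rogers and Shi (1993)). For $y=-x$ it is solved by $\frac12(\delta_{\sqrt t}+\delta_{-\sqrt t})$.

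\begin{definition}
Let $N$ be even and $h>0$. A pairing step of size $h$ splits a list of $N$ real numbers into pairs, in any way, and replaces each pair $x,y$ by the two numbers
\begin{equation}\label{step}
m\pm\sqrt{r^2+h},\qquad\text{where } m=\frac{x+y}2,\quad r=\frac{|x-y|}2 .
\end{equation}
For a law $\nu$ on $\R^2$, $\Phi_h\nu$ denotes the law of (\ref{step}) when $(x,y)\sim\nu$ and the sign is fair and independent.
\end{definition}

\section{Central limit theorem for noncommutative martingales.}

For each $n$, let $\M_{n,0}\subset\cdots\subset\M_{n,k_n}$ be unital von Neumann subalgebras of a tracial algebra $(\M_n,\tau)$, with trace-preserving conditional expectations $E_{n,k}$. A martingale array is a family of self-adjoint $Z_{n,k}\in L_2(\M_{n,k})$ with $E_{n,k-1}Z_{n,k}=0$. Put $S_{n,k}=\sum_{j\le k}Z_{n,j}$. We impose the Lindeberg condition
\begin{equation}\label{L}
\sum_{k=1}^{k_n}\tau\big(Z_{n,k}^2I\{|Z_{n,k}|>\epsilon\}\big)\to0\qquad\forall\epsilon>0 .
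\end{equation}
We also suppose that there are $0\le a_{n,k}\in L_1(\M_{n,k-1})$, affiliated with the centre of $\M_n$, such that
\begin{equation}\label{V}
\sum_{k=1}^{k_n}\big\|E_{n,k-1}Z_{n,k}^2-a_{n,k}\big\|_1\to0,\qquad
\Big\|\sum_{k=1}^{k_n}a_{n,k}-1\Big\|_1\to0 .
\end{equation}
Let $\LL$ be the set of all weak limits of $\Law(S_{n,k_n})$ for arrays satisfying (\ref{L}) and (\ref{V}).

\begin{theorem}\label{main}
For a law $\mu$ on $\R$, the following are equivalent.
\begin{description}
\item[\rm (a)] $\mu\in\LL$.
\item[\rm (b)] $\mu=\mu_1$ for some Dyson flow $(\mu_t)$.
\item[\rm (c)] $\int u(1,x)\,\mu(dx)\le u(0,0)$ for every real smooth function $u$ on $[0,1]\times\R$ which is bounded together with each of its derivatives and satisfies $Au\le0$.
\item[\rm (d)] $\mu=\lim_n\emp(\lambda^n)$, where $\lambda^n$ is obtained from a list of zeros by $n$ pairing steps of size $1/n$.
\item[\rm (e)] $\mu=\lim_n\Law(S_{n,n})$ for matrix martingales
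\begin{equation}\label{mat}
S_{n,k}=\frac1{\sqrt n}\sum_{j\le k}\sigma_jJ_{n,j},\qquad k\le n,
\end{equation}
such that each $S_{n,k}$ has non-random spectrum. Here the $\sigma_j$ are independent fair signs, and $J_{n,j}$ is a real symmetric matrix depending only on $\sigma_1,\ldots,\sigma_{j-1}$, with $J_{n,j}^2=I$.
\end{description}
\end{theorem}

Since $\tau S_{n,k_n}^2\to1$, the laws of the row sums are tight. Thus every array satisfying (\ref{L}) and (\ref{V}) approaches the set described in (b)--(e). By (c), this set is convex and weakly compact.

\begin{remark}
In a commutative algebra, (\ref{V}) just says that the sum of the conditional variances tends to $1$ in $L_1$. The couplings produced by our proof are then diagonal, and Brown's theorem is recovered. The hypotheses also hold for $Z_{n,k}=X_k/\sqrt n$ when the $X_k$ have a common law with mean $0$ and variance $1$, and $\tau(ab)=\tau(a)\tau(b)$ whenever $a$ is in the algebra generated by $X_1,\ldots,X_{k-1}$ and $b$ is in the one generated by $X_k$.
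\end{remark}

The next corollary gives a convenient sufficient condition.

\begin{corollary}\label{stein}
Suppose that $\mu$ has a self-coupling $\nu$ such that
\begin{equation}\label{st}
\int xf'(x)\,\mu(dx)=2\int Df\,d\nu,\qquad f\in C_c^\infty(\R).
\end{equation}
Then $\mu\in\LL$.
\end{corollary}
{\bf Proof.} Let $\mu_t$ and $\nu_t$ be the images of $\mu$ and $\nu$ under multiplication by $\sqrt t$. Applying (\ref{st}) to $f(\sqrt t\,\cdot)$ gives $\frac d{dt}\int f\,d\mu_t=\int Df\,d\nu_t$ for $t>0$. Hence (\ref{flow}) holds. $\Box$

\medskip
Identities of the form (\ref{st}) are familiar from Gaussian integration by parts for matrix series (cf. Tropp (2018)).

It is natural to ask whether (\ref{V}) can be replaced by the literal translation of the classical condition,
\begin{equation}\label{Vweak}
\Big\|\sum_kE_{n,k-1}Z_{n,k}^2-1\Big\|_1\to0 .
\end{equation}
The answer is no.

\begin{example}\label{ex}
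There is an array of real symmetric matrices of a fixed size which satisfies (\ref{L}) and (\ref{Vweak}), and whose limit law has an atom of mass greater than $1/2$. By Theorem \ref{ineq} below, this law is not in $\LL$. The construction is given in Appendix A.
\end{example}

We end this section with a version of Theorem \ref{main} for all times at once.

\begin{theorem}\label{func}
{\rm (1)} Suppose that $k_n=n$, $E_{n,k-1}Z_{n,k}^2=1/n$ and (\ref{L}) holds. If $\Law(S_{n,[nt]})\to\mu_t$ for all $t\in[0,1]$, then $(\mu_t)$ is a Dyson flow.

{\rm (2)} For every Dyson flow $(\mu_t)$ there are matrix martingales (\ref{mat}) with non-random spectra such that $\max_{k\le n}\varrho(\Law(S_{n,k}),\mu_{k/n})\to0$.
\end{theorem}

\section{Moment identities and anti-concentration inequalities.}

We first enlarge the class of test functions in (\ref{flow}).

\begin{lemma}\label{ext}
A Dyson flow is weakly continuous, and each of its moments is bounded in $t$. The identity (\ref{flow}) holds for all smooth $f$ such that $f''$ has polynomial growth. If $u(t,x)$ is smooth and each of its derivatives has polynomial growth in $x$, uniformly in $t$, then
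\begin{equation}\label{flowu}
\int u(1,x)\,\mu_1(dx)-u(0,0)=\int_0^1\!\!\int Au\,d\nu_t\,dt .
\end{equation}
\end{lemma}
{\bf Proof.} If $|f''(x)|\le C(1+|x|^p)$, then $(f\chi_R)''$ obeys a bound of the same form uniformly in $R\ge1$. So $|D(f\chi_R)|\le C'(1+|x|^p+|y|^p)$. Take $f=x^{p+2}$ successively for $p=0,2,4,\ldots$. Then (\ref{flow}) for $f\chi_R$ and Fatou's lemma bound all moments. Dominated convergence now extends (\ref{flow}) as claimed, and $f=e^{i\xi x}$ gives the weak continuity. For (\ref{flowu}), write $u(1,\cdot)=u(0,\cdot)+\int_0^1\partial_tu(r,\cdot)\,dr$. Apply (\ref{flow}) to $u(0,\cdot)$ on $[0,1]$ and to $\partial_tu(r,\cdot)$ on $[r,1]$, and use Fubini's theorem. $\Box$

\begin{theorem}\label{ineq}
Let $\mu\in\LL$.
\begin{description}
\item[\rm (1)] The first three moments of $\mu$ are $0,1,0$. The fourth moment is at most $3$, with equality if and only if $\mu=N(0,1)$.
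\item[\rm (2)] For all $z\in\R$ and $\epsilon>0$,
\begin{equation}\label{log}
\int\ln\Big(1+\frac{(x-z)^2}{\epsilon^2}\Big)\mu(dx)\ge\frac12\ln\Big(1+\frac1{\epsilon^2}\Big),
\end{equation}
and
\begin{equation}\label{ball}
\mu([z-\epsilon,z+\epsilon])\le\frac12+\frac{\ln(4+2z^2)}{\ln(1+\epsilon^{-2})}.
\end{equation}
In particular, no atom of $\mu$ has mass greater than $1/2$.
\end{description}
\end{theorem}
{\bf Proof.} By Theorem \ref{main}, $\mu=\mu_1$ for a Dyson flow. For $f=x,x^2,x^3,x^4$, the function $Df$ equals, respectively,
$$0,\qquad1,\qquad\tfrac32(x+y),\qquad3(x^2+y^2)-(x-y)^2 .$$
So $\mu_t$ has moments $0,t,0$, and
$$\int x^4\,d\mu=3-\int_0^1\!\!\int(x-y)^2\,d\nu_t\,dt .$$
If the last integral vanishes, then $\nu_t$ is diagonal for almost all $t$. Taking $f=e^{i\xi x}$ then shows that $\mu_t$ has characteristic function $e^{-t\xi^2/2}$. This proves (1).

For (2), put $s=1+\epsilon^2-t$ and $u(t,x)=\ln((x-z)^2+s)-\frac12\ln s$. With $p=x-z$ and $q=y-z$,
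$$Au=\frac1{2s}-\frac1{2(p^2+s)}-\frac1{2(q^2+s)}+\frac{s-pq}{(p^2+s)(q^2+s)}
=\frac{(pq-s)^2}{2s(p^2+s)(q^2+s)}\ge0 .$$
By (\ref{flowu}), $\int u(1,x)\,\mu(dx)\ge u(0,0)\ge\frac12\ln(1+\epsilon^2)$, which is (\ref{log}). The integrand in (\ref{log}) is at most
$$\ln2+\ln(1+(x-z)^2)+I\{|x-z|>\epsilon\}\ln(1+\epsilon^{-2}).$$
By Jensen's inequality the middle term has integral at most $\ln(2+z^2)$, and (\ref{ball}) follows. $\Box$

\medskip
For non-random coefficients, the bound $1/2$ has an algebraic counterpart: the commutative rank of a linear matrix is at least half of its noncommutative rank (Fortin and Reutenauer (2004)). For laws on three points, the restrictions just found are the only ones.

\begin{corollary}\label{three}
A law supported on three points belongs to $\LL$ if and only if its first three moments are $0,1,0$ and none of its atoms has mass greater than $1/2$.
\end{corollary}
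{\bf Proof.} Only sufficiency remains. Let $\mu=\sum_{i=1}^3p_i\delta_{x_i}$ with distinct $x_i$. Put $\nu(\{(x_i,x_j)\})=\frac12-p_l$ whenever $\{i,j,l\}=\{1,2,3\}$. This is a self-coupling of $\mu$ with no mass on the diagonal. Both sides of (\ref{st}) are therefore linear functions of the three values $f'(x_i)$, and it is enough to check $f'=1,x,x^2$. In these cases both sides equal $0,1,0$, respectively. Corollary \ref{stein} applies. $\Box$

\begin{example}
The law $\frac12\delta_0+\frac14(\delta_{\sqrt2}+\delta_{-\sqrt2})$ is in $\LL$, so the constant $1/2$ is sharp. The law
$$\tfrac1{851}\big(343\,\delta_{-8/7}+370\,\delta_{1/2}+138\,\delta_{3/2}\big)$$
is also in $\LL$. Thus a martingale limit need not be symmetric, unlike the limits whose moments are given by sums over pair partitions.
\end{example}

\section{L\'evy's characterization in a tracial von Neumann algebra.}

Let $(\mathcal N_t)_{0\le t\le1}$ be an increasing family of unital von Neumann subalgebras of a tracial algebra. We consider self-adjoint processes $X_t\in L_4(\mathcal N_t)$ with $X_0=0$ such that
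\begin{description}
\item[\rm (I)] $X_t$ and $X_t^2-t$ are martingales;
\item[\rm (II)] $\|X_t-X_s\|_4^4=o(t-s)$, uniformly as $t-s\downarrow0$.
\end{description}
Condition (II) takes the place of the continuity of paths. In a commutative algebra such a process is a Brownian motion.

\begin{theorem}\label{levy}
There is a process satisfying {\rm (I)} and {\rm (II)} with $\Law(X_t)=\mu_t$ for all $t$ if and only if $(\mu_t)$ is a Dyson flow. The process can then be chosen with $\|X_t-X_s\|_4^4\le3(t-s)^2$.
\end{theorem}
{\bf Proof.} Given $X$, put $Z_{n,k}=X_{k/n}-X_{(k-1)/n}$. By (I), the conditional variances equal $1/n$. By (II), $\sum_k\|Z_{n,k}\|_4^4\to0$, which implies (\ref{L}). So Theorem \ref{func}(1) applies.

Conversely, take the martingales of Theorem \ref{func}(2). Here $\M_{n,k}$ is the algebra of matrix-valued functions of $\sigma_1,\ldots,\sigma_k$, and $\M_n=\M_{n,n}$. Let $Y=S_{n,k}-S_{n,j}$ with $j\le k$, and $Z=Z_{n,k+1}$. Averaging over $\sigma_{k+1}$ removes the terms which are odd in $Z$, so
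$$\tau(Y+Z)^4=\tau Y^4+4\tau(Y^2Z^2)+2\tau(YZYZ)+\tau Z^4\le\tau Y^4+\frac{6(k-j)+1}{n^2}.$$
By induction,
\begin{equation}\label{four}
\|S_{n,k}-S_{n,j}\|_4^4\le3(k-j)^2/n^2 .
\end{equation}
Fix a free ultrafilter $\omega$. In the tracial ultraproduct $\prod_\omega\M_n$ (cf. Sinclair and Smith (2008), Appendix A), put $\mathcal N_t=\prod_\omega\M_{n,[nt]}$. Let $f_R(x)=(-R)\vee x\wedge R$. By (\ref{four}),
$$\sup_n\|S_{n,[nt]}-f_R(S_{n,[nt]})\|_2^2\le3/R^2 .$$
Hence the elements $(f_R(S_{n,[nt]}))_\omega$ converge in $L_2(\mathcal N_t)$, as $R\to\infty$, to a self-adjoint $X_t$. The same uniform bound shows that
$$\tau(wX_t^j)=\lim_\omega\tau(w_nS_{n,[nt]}^j),\qquad j=1,2,$$
for every bounded $w=(w_n)_\omega$. Taking $w\in\mathcal N_s$ with $s\le t$ gives (I). By the uniform bound and (\ref{duh}), $\Law(X_t-X_s)$ is the weak limit along $\omega$ of $\Law(S_{n,[nt]}-S_{n,[ns]})$. Thus $\Law(X_t)=\mu_t$, and (\ref{four}) passes to the limit by lower semicontinuity. $\Box$

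\section{Proofs of the central limit theorems.}

We prove (a)$\Rightarrow$(b)$\Leftrightarrow$(c) and (b)$\Rightarrow$(d)$\Rightarrow$(e), obtaining Theorem \ref{func} on the way. The implication (e)$\Rightarrow$(a) is immediate, with $a_{n,k}=1/n$.

\subsection{From martingales to Dyson flows}

Write $e_\xi(x)=e^{i\xi x}$ and $\widehat\mu(\xi)=\int e_\xi\,d\mu$.

\begin{lemma}\label{dis}
Let $\mu$ be a law, and let $\Lambda$ be a finite positive measure on $[0,1]\times\R^2$ which is symmetric in the last two coordinates. Suppose that
\begin{equation}\label{weak}
\int u(1,x)\,\mu(dx)-u(0,0)=\int Au\,d\Lambda
\end{equation}
for all $u=c(t)e_\xi(x)$ with $c\in C^\infty[0,1]$ and $\xi\in\R$. Then there is a Dyson flow with $\mu_1=\mu$ and $\Lambda=dt\,\nu_t$.
\end{lemma}
{\bf Proof.} The case $\xi=0$ shows that the time marginal of $\Lambda$ is Lebesgue measure. So $\Lambda=dt\,\nu_t$ with symmetric laws $\nu_t$. Let $g_t$ be the characteristic function of the marginal of $\nu_t$, and put
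$$G_t(\xi)=1+\int_0^t\!\!\int De_\xi\,d\nu_s\,ds .$$
This function is jointly continuous. After an integration by parts, (\ref{weak}) reads
$$c(1)\big(\widehat\mu(\xi)-G_1(\xi)\big)=\int_0^1c'(t)\big(g_t(\xi)-G_t(\xi)\big)\,dt .$$
Hence $G_1=\widehat\mu$. Also, outside one null set of times, $g_t(\xi)=G_t(\xi)$ for rational $\xi$, and so for all $\xi$. By L\'evy's continuity theorem, every $G_t$ is the characteristic function of a law $\mu_t$. On the null set, redefine $\nu_t$ as the diagonal coupling of $\mu_t$. Now (\ref{flow}) holds for each $e_\xi$, and so for $f\in C_c^\infty(\R)$ by Fourier inversion. $\Box$

\medskip
In the next proof we expand a space-time test function along the partial sums, with the accumulated conditional variance as its time argument. This device was used by Zhang (2021) to extend the argument of Peng (2008) to martingales under sub-linear expectations.

\medskip
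{\bf Proof of (a)$\Rightarrow$(b).} We often omit the index $n$.

{\it Step 1: truncation.} By (\ref{L}) there are $n^{-1/2}\le\epsilon_n\to0$ with
$$\ell_n:=\sum_k\tau\big(Z_k^2I\{|Z_k|>\epsilon_n/2\}\big)\to0 .$$
Put $Y_k=Z_kI\{|Z_k|\le\epsilon_n/2\}$, $d_k=Y_k-E_{k-1}Y_k$, $T_k=\sum_{j\le k}d_j$ and $v_k=E_{k-1}d_k^2$. Then $\|d_k\|\le\epsilon_n$ and
\begin{equation}\label{trunc}
\max_k\|S_k-T_k\|_2^2\le\sum_k\|Z_k-d_k\|_2^2\le\ell_n .
\end{equation}
So $\Law(T_{k_n})\to\mu$ by (\ref{duh}). The Cauchy--Schwarz inequality gives $\sum_k\|Z_k^2-d_k^2\|_1\to0$, and hence $\sum_k\|v_k-a_k\|_1\to0$. Since $a_k$ commutes with $v_k$ and $0\le v_k\le\epsilon_n^2$, we have $\|v_k-a_k\wedge\epsilon_n^2\|_1\le\|v_k-a_k\|_1$. Define
$$t_k=1\wedge\sum_{j\le k}(a_j\wedge\epsilon_n^2),\qquad b_k=t_k-t_{k-1}.$$
These elements are central and belong to $\M_{n,k-1}$, and $0\le b_k\le a_k\wedge\epsilon_n^2$. Moreover, $\sum_k\|a_k\wedge\epsilon_n^2-b_k\|_1\le\|\sum_ka_k-1\|_1$. As $\sum_k\tau v_k\to1$, we get
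\begin{equation}\label{clock}
\eta_n:=\sum_k\|v_k-b_k\|_1\to0,\qquad\|1-t_{k_n}\|_1=1-\sum_k\tau b_k\to0 .
\end{equation}

{\it Step 2: the couplings.} Left multiplication by $t_k$, left multiplication by $T_{k-1}$ and right multiplication by $T_{k-1}$ are commuting self-adjoint operators on $L_2(\M_n)$. Take their joint spectral measure in the vector $d_k$, and sum over $k$. We obtain a positive measure $\Lambda_n$ on $[0,1]\times\R^2$ with
\begin{equation}\label{Lam}
\int c(t)f(x)g(y)\,d\Lambda_n=\sum_k\tau\big(c(t_k)f(T_{k-1})\,d_k\,g(T_{k-1})\,d_k\big).
\end{equation}
It is symmetric in $x,y$, because $\tau$ is a trace and $t_k$ is central. Its total mass is $\tau T_{k_n}^2$, which tends to $1$. Since $T_{k-1}^2\le E_{k-1}T_{k_n}^2$ and $\sum_kb_k\le1$,
$$\int(x^2\wedge R^2)\,d\Lambda_n\le R^2\eta_n+\sum_k\tau(b_kT_{k-1}^2)\le R^2\eta_n+\tau T_{k_n}^2 .$$
Thus $\limsup_n\Lambda_n(|x|>R)\le R^{-2}$. Along a subsequence, $\Lambda_n$ converges weakly to a symmetric measure $\Lambda$.

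{\it Step 3: expansion.} Fix $u=c(t)e_\xi(x)$. The constants in this step depend only on $c$ and $\xi$. We have
$$\tau\big(c(t_{k_n})e_\xi(T_{k_n})\big)-c(0)=\sum_k(P_k+Q_k),$$
where
$$P_k=\tau\big(c(t_k)[e_\xi(T_k)-e_\xi(T_{k-1})]\big),\qquad
Q_k=\tau\big([c(t_k)-c(t_{k-1})]e_\xi(T_{k-1})\big).$$
Put $W_\theta=T_{k-1}+\theta d_k$ and $\psi(\theta)=\tau(c(t_k)e^{i\xi W_\theta})$. By Duhamel's formula and centrality,
\begin{align*}
\psi'(\theta)&=i\xi\,\tau\big(c(t_k)e^{i\xi W_\theta}d_k\big),\\
\psi''(\theta)&=-\xi^2\int_0^1\tau\big(c(t_k)e^{is\xi W_\theta}d_k\,e^{i(1-s)\xi W_\theta}d_k\big)\,ds .
\end{align*}
The martingale property gives $\psi'(0)=0$. The inequality $\|e^{iX}-e^{iY}\|\le\|X-Y\|$ gives $|\psi''(\theta)-\psi''(0)|\le C\epsilon_n\tau d_k^2$ for $0\le\theta\le1$. Since $P_k=\psi(1)-\psi(0)$, Taylor's formula and (\ref{Lam}) yield
$$\sum_kP_k=\int c(t)\,De_\xi(x,y)\,d\Lambda_n+O(\epsilon_n).$$
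Next, $|c(t_k)-c(t_{k-1})-c'(t_k)b_k|\le C\epsilon_n^2b_k$. Replacing $b_k$ by $v_k$ and using $c'(t_k)e_\xi(T_{k-1})\in\M_{n,k-1}$, we find
$$\sum_kQ_k=\int c'(t)e_\xi(x)\,d\Lambda_n+O(\epsilon_n^2+\eta_n).$$
By symmetry, the two integrals add up to $\int Au\,d\Lambda_n$. The function $Au$ is bounded and continuous. Passing to the limit with the help of (\ref{clock}) gives (\ref{weak}), and Lemma \ref{dis} completes the proof. $\Box$

\medskip
{\bf Proof of Theorem \ref{func}(1).} Take $a_k=1/n$ above, so that $t_k=k/n$. By (\ref{trunc})--(\ref{Lam}),
$$\int c(t)e_\xi(x)\,d\Lambda_n=\frac1n\sum_kc(k/n)\,\tau e_\xi(S_{n,k-1})+o(1)\to\int_0^1c(t)\widehat\mu_t(\xi)\,dt .$$
So the flow given by Lemma \ref{dis} agrees with $(\mu_t)$ for almost all $t$. The latter family is weakly continuous by (\ref{duh}), so they agree for all $t$. $\Box$

\subsection{The linear inequalities}

The implication (b)$\Rightarrow$(c) follows from (\ref{flowu}). The converse is a duality argument of the kind used for controlled diffusions by Fleming and Vermes (1989).

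\medskip
{\bf Proof of (c)$\Rightarrow$(b).} For real smooth $u$ which is bounded together with each of its derivatives, put $l(u)=\int u(1,x)\,\mu(dx)-u(0,0)$. Applying (c) to $u-t\sup Au$ gives $l(u)\le\sup Au$. In particular, $Au=0$ implies $l(u)=0$. So $Au\mapsto l(u)$ is a well-defined linear functional dominated by the supremum. By the Hahn--Banach theorem, it extends to a functional $L$ on $C_b([0,1]\times\R^2)$ with $L(F)\le\sup F$. Such an $L$ is positive, and $L(1)=1$.

Take $u=(1-t)(1-\chi_R(x))$. Then $l(u)=0$ and
$$Au=-\tfrac12\big(2-\chi_R(x)-\chi_R(y)\big)+O(R^{-2})$$
uniformly. It follows that $L(1-\chi_R(x)\chi_R(y))=O(R^{-2})$. Therefore the Riesz measure $\Lambda$ which represents $L$ on compactly supported functions represents it on all of $C_b$. Since $Au$ is symmetric in $x,y$, we may symmetrize $\Lambda$. Taking real and imaginary parts of $c(t)e_\xi(x)$ gives (\ref{weak}), and Lemma \ref{dis} applies. $\Box$

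\subsection{From Dyson flows to matrix martingales}

The couplings of a Dyson flow are only measurable in time, and the equation is degenerate. We first smooth the flow in such a way that one pairing step reproduces it from below, up to a factor $1-O(h^2)$.

Extend the flow to $1\le t\le2$ by $\mu_t=\mu_1*N(0,t-1)$, with diagonal couplings. Fix $0<\delta<1$, and let $\zeta$ have the density $\phi(x)=(\pi\delta\cosh(x/\delta))^{-1}$. For $0\le t\le1$, let $\widetilde\nu_t$ be the law of $(x+\zeta,y+\zeta)$, where $(x,y)$ is independent of $\zeta$ and has the law $\delta^{-1}\int_t^{t+\delta}\nu_s\,ds$. Its marginal $\widetilde\mu_t$ has the density
$$p_t(z)=\frac1\delta\int_t^{t+\delta}q_s(z)\,ds,\qquad\text{where } q_s(z)=\int\phi(z-x)\,\mu_s(dx).$$
By weak continuity and $\int x^2d\mu_s=s$,
\begin{equation}\label{del}
\sup_{t\le1}\varrho(\widetilde\mu_t,\mu_t)\to0\quad\text{and}\quad\int x^2\,d\widetilde\mu_0\to0\qquad\text{as }\delta\to0 .
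\end{equation}

\begin{lemma}\label{dom}
There is a constant $C_\delta$ such that, as measures,
$$\Phi_h\widetilde\nu_t\ge(1-C_\delta h^2)\,\widetilde\mu_{t+h},\qquad0\le t<t+h\le1 .$$
\end{lemma}
{\bf Proof.} All constants below depend only on $\delta$. Fix $z$ and put $f=\phi(z-\cdot)$. Then $|f^{(j)}|\le Cf$ for $j\le4$. For $m\in\R$, put
$$g(r)=\tfrac12\big(f(m+r)+f(m-r)\big),\qquad H_m(w)=g(\sqrt w),\quad w\ge0 .$$
The function $g$ is even, and $|g^{(j)}|\le Cg$ for $j\le4$. We have
\begin{align*}
H_m'(r^2)&=\frac{g'(r)}{2r}=\frac12\int_0^1g''(\theta r)\,d\theta,\\
H_m''(r^2)&=\frac{rg''(r)-g'(r)}{4r^3}=\frac14\int_0^1\!\!\int_0^1\theta^2g^{(4)}(\theta\theta'r)\,d\theta'd\theta .
\end{align*}
For $r\ge1$ use the quotients. For $r\le1$ use the integrals, together with $g(\theta r)\le Cg(r)$ for $0\le\theta\le1$. In both cases $|H_m'|+|H_m''|\le CH_m$. Hence $H_m\le CH_m(w)$ on $[w,w+1]$, and
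\begin{equation}\label{H}
H_m(w+h)\ge(1-Ch^2)H_m(w)+hH_m'(w).
\end{equation}

Now let $m$ and $r$ be as in (\ref{step}). Then $H_m(r^2)=\frac12(f(x)+f(y))$ and $H_m'(r^2)=Df(x,y)$. By Lemma \ref{ext}, for almost all $s$,
$$q_s(z)=\int H_m(r^2)\,d\nu_s,\qquad\partial_sq_s(z)=\int H_m'(r^2)\,d\nu_s .$$
So $|\partial_sq_s(z)|\le Cq_s(z)$. Consequently all the numbers $q_s(z)$, $0\le s\le2$, and $p_t(z)$, $0\le t\le1$, are within a factor $C$ of each other. Since $\partial_tp_t=(q_{t+\delta}-q_t)/\delta$, it follows that
$$|p_{t+h}(z)-p_t(z)-h\,\partial_tp_t(z)|\le Ch^2p_{t+h}(z).$$
By (\ref{H}), the density of $\Phi_h\widetilde\nu_t$ at $z$ is
$$\frac1\delta\int_t^{t+\delta}\!\!\int H_m(r^2+h)\,d\nu_s\,ds\ge(1-Ch^2)p_t(z)+h\,\partial_tp_t(z)\ge(1-C_\delta h^2)p_{t+h}(z).\qquad\Box$$

\medskip
{\bf Proof of (b)$\Rightarrow$(d)$\Rightarrow$(e) and of Theorem \ref{func}(2).} Fix $\delta$. Let $h=1/n$, with $n$ so large that $\gamma=1-C_\delta h^2>0$.

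{\it Step 1: pairing steps for laws.} Put $\kappa_0=\widetilde\mu_0$. Suppose that a law $\kappa_k\ge\gamma^k\widetilde\mu_{kh}$ has been defined. Let $\pi_k$ be the sum of $\gamma^k\widetilde\nu_{kh}$ and the image of $\kappa_k-\gamma^k\widetilde\mu_{kh}$ under $x\mapsto(x,x)$. This is a self-coupling of $\kappa_k$. By Lemma \ref{dom},
$$\kappa_{k+1}:=\Phi_h\pi_k\ge\gamma^{k+1}\widetilde\mu_{(k+1)h}.$$
Therefore
\begin{equation}\label{kap}
\max_{k\le n}\varrho(\kappa_k,\widetilde\mu_{kh})\le2(1-\gamma^n)\le2C_\delta/n .
\end{equation}

{\it Step 2: finite lists.} Keep $n$ fixed and let $N\to\infty$ through even integers. All lists are arranged in non-decreasing order. Choose $x^{N,0}\in\R^N$ such that $\emp(x^{N,0})\to\kappa_0$, with convergence of the second moments.

Suppose that $\emp(x^{N,k})\to\kappa_k$. Choose $N/2$ pairs whose empirical distribution on $\R^2$ tends to $\pi_k$. Their $N$ coordinates form a list $y^N$ with $\emp(y^N)\to\kappa_k$, and the pairs define a pairing of the ranks $1,\ldots,N$. The quantile functions of $\emp(x^{N,k})$ and $\emp(y^N)$ converge almost everywhere to the same limit. Hence
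$$\frac1N\sum_i\big(|x_i^{N,k}-y_i^N|\wedge1\big)\to0 .$$
Apply the same pairing of ranks to $x^{N,k}$. The symmetrized empirical distribution of the resulting pairs tends to $\pi_k$. So the pairing step produces a list $x^{N,k+1}$ with $\emp(x^{N,k+1})\to\Phi_h\pi_k=\kappa_{k+1}$.

{\it Step 3: starting from zero.} Let $\lambda^{N,0}=0$, and obtain $\lambda^{N,k}$ by using the same successive pairings of ranks. A step with a prescribed pairing of ranks does not increase the Euclidean distance between two ordered lists. Indeed, for a pair of ranks $i<j$, the two entries are $m-r$ and $m+r$ in one list and $m'-r'$ and $m'+r'$ in the other, with $r,r'\ge0$. They contribute $2(m-m')^2+2(r-r')^2$ to the squared distance. The map $r\mapsto\sqrt{r^2+h}$ is $1$-Lipschitz, and sorting the two new lists does not increase their distance. Thus
$$\varrho\big(\emp(\lambda^{N,k}),\emp(x^{N,k})\big)\le N^{-1/2}|\lambda^{N,k}-x^{N,k}|\le N^{-1/2}|x^{N,0}| .$$
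Together with (\ref{kap}), this gives
$$\limsup_{N\to\infty}\max_{k\le n}\varrho\big(\emp(\lambda^{N,k}),\mu_{k/n}\big)\le\Big(\int x^2d\widetilde\mu_0\Big)^{1/2}+\frac{2C_\delta}n+\sup_{t\le1}\varrho(\widetilde\mu_t,\mu_t).$$
Let $\delta=\delta_n\to0$ so slowly that $C_{\delta_n}/n\to0$, and then take $N=N_n$ large enough. By (\ref{del}), the maximum on the left tends to $0$. In particular, (d) holds.

{\it Step 4: matrices.} Let $\lambda^0=0,\lambda^1,\ldots,\lambda^n$ be any lists related by pairing steps of size $h=1/n$. Put $S_{n,0}=0$, and suppose that $S_{n,k}$ has spectrum $\lambda^k$ for every value of $(\sigma_1,\ldots,\sigma_k)$. For each such value choose an orthonormal eigenbasis $(w_i)$ of $S_{n,k}$. Let $J_{n,k+1}$ interchange $w_i$ and $w_j$ whenever $i$ and $j$ are paired. It is real and symmetric, and its square is $I$. The plane spanned by $w_i,w_j$ is invariant under $S_{n,k+1}=S_{n,k}+\sqrt h\,\sigma_{k+1}J_{n,k+1}$, which acts on it as
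$$\begin{pmatrix}\lambda_i^k&\sigma_{k+1}\sqrt h\\ \sigma_{k+1}\sqrt h&\lambda_j^k\end{pmatrix}.$$
For either sign, the eigenvalues of this matrix are the numbers (\ref{step}). So $S_{n,k+1}$ has the non-random spectrum $\lambda^{k+1}$. This proves (d)$\Rightarrow$(e) and, with Step 3, Theorem \ref{func}(2). $\Box$

\appendix
\section*{Appendix}
\section{A martingale with non-central conditional variances.}

We construct a continuous real symmetric $N\times N$ martingale $X$ on a bounded interval $[0,T]$ such that
\begin{equation}\label{goal}
X_0=0,\qquad\int_0^TdX\,dX=I,\qquad\mathsf E\rank X_T<N/2 .
\end{equation}
We call $\int dX\,dX$ the bracket. Take $N=4K+1$. The upper left $4K\times4K$ corner $X'$ of $X$ is block diagonal, with $K$ blocks of the form
$$\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},\qquad Y\in\R^{2\times2}.$$
Such a block has rank $2\rank Y$ and bracket $\operatorname{diag}(\int dY\,dY^\top,\int dY^\top dY)$. The blocks are run one after another, with fresh randomness, by means of two procedures.

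{\it Holding.} Put $e(\alpha)=(\cos\alpha,\sin\alpha)^\top$. A matrix $y\,e(\alpha_0)e(\beta_0)^\top$ with $y>0$ can be continued as
$$Y_t=r_t\,e(\alpha_t)e(\beta_t)^\top,\qquad r_t=\sqrt{y^2+2t},\qquad d\alpha=dB^1/r,\qquad d\beta=dB^2/r,$$
where $B^1,B^2$ are independent Brownian motions. Since $dr=dt/r$, It\^o's formula gives
$$dY=e'(\alpha)e(\beta)^\top dB^1+e(\alpha)e'(\beta)^\top dB^2 .$$
So $Y$ is a martingale of rank one, and the bracket of the block grows as $I\,dt$. The same construction starts from $Y=0$ if $\alpha,\beta$ are independent stationary Brownian motions on the circle, run in the time $\frac12\ln t$.

{\it Trial.} Fix $\ell>0$ and take $Y=\operatorname{diag}(p,q)$. Let $p=q$ be a Brownian motion until $|p|=\ell$. Then let $p$ continue as a Brownian motion, with $p+q$ kept constant, until $p$ or $q$ vanishes. The bracket again grows as $I\,dt$. If this is completed before the block has run for time $3/4$, hold the block until it has run for time $1$. Otherwise stop at time $3/4$ and call the block exceptional. This has positive probability, and then $|p|,|q|\le2\ell$.

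Run trials until the first exceptional block appears or all blocks are used. Hold each remaining block from zero for time $1$. In the exceptional block, if there is one, run $p$ alone as a Brownian motion until it hits $0$ or a further time $1/4$ has elapsed, and then do the same with $q$. Each of the four diagonal entries of the bracket of this block is now short of $1$ by at most $1/4$. For each of these four indices $i$, run $X_{iN}=X_{Ni}$ as a Brownian motion for the missing time. This adds the missing time to the entries $(i,i)$ and $(N,N)$ of the bracket and changes no other entry. The entry $(N,N)$ receives at most $1$ in total. Finally, in all cases, run $X_{NN}$ as a Brownian motion until this entry equals $1$. The bracket is now $I$, and the total duration is at most $T=K+3$.

Choose $\ell$ so small that, in an exceptional block, both $p$ and $q$ reach $0$ with conditional probability at least $0.95$. Then choose $K$ so large that an exceptional block appears with probability at least $0.9$. Every other block has rank $2$. The exceptional block has rank $0$ if both $p$ and $q$ reach $0$, and rank at most $4$ otherwise. Since $\rank X\le\rank X'+2$,
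$$\mathsf E\rank X_T\le2K+2-2\cdot0.9\cdot(0.95-0.05)=2K+0.38<N/2 .$$
This proves (\ref{goal}).

Now put $Z_{n,k}=X_{kT/n}-X_{(k-1)T/n}$, and let $U_{n,k}$ be the increment of the bracket over the same interval. By construction, $0\le U_{n,k}\le(T/n)I$. The Burkholder--Davis--Gundy inequality, applied to each entry, gives $\sum_k\tau Z_{n,k}^4=O(1/n)$, and so (\ref{L}) holds. Also,
$$\sum_kE_{n,k-1}Z_{n,k}^2-I=\sum_k(E_{n,k-1}U_{n,k}-U_{n,k})$$
is a sum of $n$ orthogonal terms of $L_2$-norm at most $T/n$, and so (\ref{Vweak}) holds. Every row sum equals $X_T$, whose law has mass greater than $1/2$ at the origin. This completes Example \ref{ex}. $\Box$

\end{document}
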